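\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Lie}{\mathcal L}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo-intro}{Theorem}
\newtheorem{cor-intro}[theo-intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem*{defin*}{Definition}

\title[Kundt structures on spheres]{On the existence of Kundt structures\\ on spheres and on compact circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which compact manifolds carry a Lorentz metric with a codimension one foliation by
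totally geodesic lightlike hypersurfaces. The sphere $\Sp^n$ does if and only if
$n\equiv3 \pmod 4$ and $n\ge7$. For simply connected manifolds of dimension at least $8$
with a free circle action, the only obstruction is the real Kervaire semicharacteristic.
This answers a question of Mehidi and Zeghib for these manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{A model example}
Let $\pi:M\to B$ be a principal circle bundle with connection form $\theta$, and let $\beta$ be a
non singular $1$-form defining a codimension one foliation of $B$. For any Riemannian metric
$\mathbf b$ on $B$, the tensor
\[\mathbf g=\theta\otimes\pi^*\beta+\pi^*\beta\otimes\theta+\pi^*\mathbf b\]
is a Lorentz metric on $M$. The fibers are lightlike geodesics, and the preimages of the leaves are
totally geodesic lightlike hypersurfaces. When $B$ is closed and connected, a theorem of Thurston
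says that such a form $\beta$ exists exactly when $\chi(B)=0$.

The construction therefore fails for the Hopf fibration $\Sp^{2m+1}\to\CP^m$. It fails for every other
free circle action on a sphere too, since the quotient has the cohomology of $\CP^m$. We will see that an
even Euler characteristic can be removed, provided the lightlike direction is allowed to leave the fibers in a
neighborhood of a single Hopf sphere $\Sp^3\subset M$.

\subsubsection*{Lightlike geodesic foliations and topology}
Foliations by totally geodesic lightlike hypersurfaces have two sources. In General Relativity they define
the \emph{Kundt spacetimes}, a class containing the plane waves and the pp-waves; see \cite{CHPP,MBZ,MZ}.
In dynamics, they are produced by divergent sequences of isometries. Zeghib \cite{ZeghibGAFA} proved that
a compact Lorentz manifold with non compact isometry group carries such a foliation, of Lipschitz
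regularity. One also appears, for some metric, whenever the diffeomorphism group acts non properly on the
space of Lorentz metrics \cite{ZeghibGAFA,Mounoud1}. Hence any topological obstruction to these foliations
yields a compactness theorem. This is of particular interest for simply connected manifolds, in view of
D'Ambra's theorem \cite{DAmbra} that their analytic Lorentz metrics have compact isometry group.

In dimension $3$ the obstruction is strong: a closed manifold with such a foliation is covered by $\R^3$
\cite{Zeghib3}, which excludes $\Sp^3$. In higher dimension, Mounoud constructed examples on the product of
two odd dimensional spheres \cite[Proposition~4.6]{Mounoud2}, using a foliation on one factor and a Riemannian
flow on the other. This is the closest precedent for our results. Mehidi and Zeghib
\cite[Question~5.1]{MZ} ask which compact manifolds with zero Euler characteristic carry a lightlike
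geodesic foliation for some Lorentz metric. To our knowledge, the answer was not known for any of the spheres
$\Sp^7,\Sp^{11},\Sp^{15},\dots$

\subsubsection*{Results}
All manifolds, metrics, actions and foliations are of class $C^\infty$. We follow the terminology of \cite{MBZ}.

\begin{defin*}
A \emph{locally Kundt structure} on a manifold $M$ consists of a Lorentz metric and a codimension one foliation
whose leaves are lightlike and totally geodesic. A \emph{Kundt structure} consists of a Lorentz metric
$\mathbf g$ and a non singular vector field $V$ such that
\[\mathbf g(V,V)=0,\qquad\nabla_VV=0,\qquad\nabla_XV\in\R V\quad\text{for all }X\in V^\perp.\]
\end{defin*}

For a Kundt structure, $\mathbf g(\nabla_XY,V)=-\mathbf g(Y,\nabla_XV)=0$ whenever $X$ and $Y$ are sections of
$V^\perp$. Thus $V^\perp$ is tangent to a totally geodesic lightlike foliation, and the structure is locally Kundt.

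Our first result answers the question for all spheres.

\begin{theo-intro}\label{thm:spheres}
Let $n\ge2$. The sphere $\Sp^n$ admits a locally Kundt structure if and only if $n\equiv3\pmod4$ and $n\ge7$.
In these dimensions it admits a Kundt structure.
\end{theo-intro}

So the obstruction found on $\Sp^3$ disappears on every higher sphere of dimension $4k+3$.
The existence part comes from a more general statement, in which the fundamental group is arbitrary.

\begin{theo-intro}\label{thm:bundles}
Let $M$ be a closed connected manifold of dimension $n\ge6$, with a free circle action whose orbits are
null homotopic. Assume that $\chi(M/\Sp^1)$ is even and, if $n=7$, that it is non negative.
Then $M$ admits a Kundt structure.
\end{theo-intro}

For simply connected manifolds the parity assumption is necessary. Recall that the \emph{real Kervaire
semicharacteristic} of a closed oriented manifold $M$ of dimension $4k+1$ is
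$\kappa(M)=\sum_i b_{2i}(M)\bmod 2$.

\begin{theo-intro}\label{thm:simplyconnected}
Let $M$ be a closed simply connected manifold of dimension $n\ge8$ admitting a free circle action.
The following are equivalent:
\begin{itemize}
\item[(a)] $M$ admits a Kundt structure;
\item[(b)] $M$ admits a locally Kundt structure;
\item[(c)] $M$ has two everywhere independent vector fields;
\item[(d)] either $n\not\equiv1\pmod4$, or $\kappa(M)=0$.
\end{itemize}
\end{theo-intro}

Theorem~\ref{thm:bundles} also extends Mounoud's examples to products in which only one factor carries a
non singular flow.

\begin{cor-intro}\label{thm:products}
If $X$ is any closed connected manifold of dimension at least $5$, then $\Sp^3\times X$ admits a Kundt structure.
So does $\Sp^a\times\Sp^b$ whenever $a\ge3$ is odd, $b\ge2$ and $a+b\ge6$.
\end{cor-intro}

We do not answer the question of \cite{MZ} for arbitrary manifolds. Even for simply connected circle bundles,
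our method leaves open dimension $5$, and dimension $7$ when the quotient has negative Euler characteristic.

\smallskip
The proof of Theorem~\ref{thm:bundles} has three steps. In Section~\ref{sec:gluing} we show that several
copies of the model example can be glued along compact leaves, provided that the circle actions on the two sides
of such a leaf are joined by a path of non singular Killing fields. The metric may vary along the path, so the
two actions need not commute. In Section~\ref{sec:five} we find a closed $5$-manifold $N$ with two circle actions.
The first is free, and its quotient has Euler characteristic $2$. The second fixes a $3$-torus, and its quotient
has Euler characteristic $0$. In Section~\ref{sec:main} we embed copies of $N$ in $M$, equivariantly for
the first action, and pass to the second action in a neighborhood of each copy. Each copy absorbs two units of
the Euler characteristic of $M/\Sp^1$. The use of locally defined circle actions, and of a rotation of the normal
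directions to pass from one to another, goes back to the theory of polarized $T$-structures
\cite{Gromov,CheegerGromov}.

\section{Preliminaries}

\subsection{Leafwise Killing fields}
A lightlike hypersurface is totally geodesic exactly when its lightlike flow preserves the induced degenerate
metric; see \cite{Zeghib3,MZ}. We use this known principle in the following form.

\begin{defin}
An \emph{admissible triple} $(\alpha,V,\mathbf h)$ on a manifold $M$ consists of a non singular $1$-form
$\alpha$, a non singular vector field $V$ and a Riemannian metric $\mathbf h$ such that
\[\alpha\wedge\mathrm d\alpha=0,\qquad\alpha(V)=0,\qquad\Lie_V\alpha=0,\qquad
(\Lie_V\mathbf h)\vert_{\ker\alpha}=0.\]
\end{defin}

The last condition says that $V$ is a Killing field on each leaf of $\ker\alpha$.

\begin{lem}\label{lem:triple}
A manifold with an admissible triple admits a Kundt structure.
\end{lem}
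\begin{proof}
Set $\theta=\mathbf h(V,\cdot)/\mathbf h(V,V)$ and
$\mathbf k=\mathbf h-\mathbf h(V,V)\,\theta\otimes\theta$. Then $\mathbf k$ is positive semi-definite with kernel
$\R V$. Define
\[\mathbf g=\alpha\otimes\theta+\theta\otimes\alpha+\mathbf k.\]
We have $\mathbf g(V,\cdot)=\alpha\ne0$, and $\mathbf g=\mathbf k$ on $\ker\alpha$. Hence $\mathbf g$ is
Lorentzian, $V$ is lightlike, and $V^\perp=\ker\alpha$.

On each leaf, the flow of $V$ preserves $V$ and the restriction of $\mathbf h$. It therefore preserves the
restriction of $\mathbf k$, which is that of $\mathbf g$. For $X,Y\in\ker\alpha$ we get
\[2\,\mathbf g(\nabla_XV,Y)=(\Lie_V\mathbf g)(X,Y)+\mathrm d\alpha(X,Y)=0,\]
so $\nabla_XV\in\R V$. Finally, for an arbitrary vector $Y$,
\[\mathbf g(\nabla_VV,Y)=\mathrm d\alpha(V,Y)+\mathbf g(\nabla_YV,V)=0,\]
because $\iota_V\mathrm d\alpha=\Lie_V\alpha=0$ and $\mathbf g(V,V)=0$.
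\end{proof}

\subsection{Foliations tangent to the boundary}
We need the following consequence of Thurston's existence theorems.

\begin{theo}[Thurston {\cite[Theorems~1 and~2]{Thurston}}]\label{thm:thurston}
Let $B$ be a compact connected manifold with $\chi(B)=0$. Assume that every component $C$ of $\partial B$
satisfies $H^1(C;\R)\ne0$; the boundary may be empty. Then $B$ has a transversely oriented $C^\infty$ foliation of
codimension one for which the components of $\partial B$ are leaves.
\end{theo}

Here $\chi(B)=0$ provides a non singular vector field pointing outward along $\partial B$, hence a transversely
oriented hyperplane field tangent to $\partial B$. Thurston's theorems deform it, relative to the boundary,
to an integrable one.

\begin{cor}\label{cor:chizero}
If a closed connected manifold $M$ has a free circle action with $\chi(M/\Sp^1)=0$, then it admits a Kundt structure.
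\end{cor}
\begin{proof}
Let $\alpha$ be the pull-back of a form defining a foliation of $M/\Sp^1$, let $V$ be the generator of the action,
and let $\mathbf h$ be an invariant metric. This triple is admissible.
\end{proof}

To glue foliations along boundary leaves we use a classical flattening trick.

\begin{lem}\label{lem:flat}
In Theorem~\ref{thm:thurston}, fix a collar $C\times[0,1)$ of each boundary component, with second coordinate $s$.
Then the foliation can be chosen so that it is defined by a non singular $1$-form which agrees to infinite order
with $\mathrm ds$ or with $-\mathrm ds$ along each $C$.
\end{lem}
\begin{proof}
Since $C$ is a leaf, near $C$ the foliation is defined by a form $\mathrm ds+s\,\beta_s$, where $\beta_s$ is a
smooth family of $1$-forms on $C$. Put $\psi(s)=\exp(-e^{1/s})$ and $\psi(0)=0$, so that $\psi$ is smooth and
$\psi(s)/\psi'(s)=s^2e^{-1/s}$. Choose a homeomorphism of $B$ which is a diffeomorphism of the interior and equals
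$(x,s)\mapsto(x,\psi(s))$ near the boundary. The pull-back of the foliation is defined near $C$ by
\[\mathrm ds+s^2e^{-1/s}\,\beta_{\psi(s)}.\]
This form is smooth up to $s=0$, where it agrees with $\mathrm ds$ to infinite order. The new foliation is
transversely oriented, so these local forms, with suitable signs, extend to a global defining form.
\end{proof}

\subsection{Paths of Killing fields}

\begin{defin}
Two non singular vector fields $V_0,V_1$ on a closed manifold $H$ are \emph{joined} if there is a smooth path
$(V_s,\mathbf h_s)$, $s\in[0,1]$, from $V_0$ to $V_1$, where $\mathbf h_s$ is a Riemannian metric on $H$ and
$V_s$ is a non singular Killing field of $\mathbf h_s$. Two free circle actions are joined if their
generators are.
\end{defin}

After a reparameterization, we may always take the path constant near $s=0$ and near $s=1$.

\begin{lem}\label{lem:joined}
Being joined is a transitive relation. If $V_0$ and $V_1$ generate commuting circle actions, and
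$(1-s)V_0+sV_1$ is non singular for all $s\in[0,1]$, then $V_0$ and $V_1$ are joined.
\end{lem}
\begin{proof}
The metrics for which a given field is Killing form a convex set. Two paths meeting at the same field can thus be
concatenated, after inserting a segment of metrics between them. For the second statement, take a constant
metric invariant under the action of $\T^2$ generated by $V_0$ and $V_1$.
\end{proof}

\section{A general gluing result}\label{sec:gluing}

\begin{prop}\label{prop:gluing}
Let $M$ be a closed connected manifold, cut into compact connected pieces $M_i$ by finitely many disjoint closed
connected hypersurfaces, each of which separates $M$. Suppose that every $M_i$ has a free circle action,
with quotient $B_i$, and that:
\begin{enumerate}
\item\label{itm:chi} $\chi(B_i)=0$ for every $i$;
\item\label{itm:b1} the first Betti number of each cutting hypersurface is at least $2$;
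\item\label{itm:joined} on each cutting hypersurface, the two circle actions induced from its two sides are joined.
\end{enumerate}
Then $M$ admits a Kundt structure.
\end{prop}
\begin{proof}
By the Gysin sequence, passing to the quotient by a free circle action lowers the first Betti number by at most
one. By \eqref{itm:b1}, each component of $\partial B_i$ has non zero first real cohomology.
Together with \eqref{itm:chi}, this allows us to apply Theorem~\ref{thm:thurston} to $B_i$.

For each cutting hypersurface $H$, insert a product $H\times[0,1]$ between the two adjacent pieces. This does not
change the diffeomorphism type of $M$. Using equivariant collars of the two pieces, extend the product to
$H\times(-1,2)$, with second coordinate $s$. The circle actions on $H\times(-1,0]$ and on $H\times[1,2)$ then
preserve $s$ and are independent of $s$.

By Lemma~\ref{lem:flat}, $B_i$ has a non singular integrable $1$-form which agrees to infinite order with
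$\pm\mathrm ds$ along each boundary component. Let $\alpha_i$ be its pull-back to $M_i$. Every hypersurface separates,
so the graph dual to the decomposition is a tree. Starting at one vertex, and replacing $\alpha_i$ by $-\alpha_i$
when necessary, we can make the signs agree at the two ends of each inserted product. The forms $\alpha_i$ on
the pieces and $\pm\mathrm ds$ on the products now define a smooth non singular integrable form $\alpha$ on $M$.

On $H\times[0,1]$ take the path $(V_s,\mathbf h_s)$ given by \eqref{itm:joined}, constant near its ends, and set
\[V(x,s)=\big(V_s(x),0\big),\qquad\mathbf h=\mathbf h_s+\mathrm ds^2.\]
On $M_i$, let $V$ be the generator of the action. Let $\mathbf h$ be an invariant metric which, near each boundary
component, equals the product metric $\mathbf h_0+\mathrm ds^2$ or $\mathbf h_1+\mathrm ds^2$ prescribed there.
Such a metric is obtained by extending these invariant product metrics arbitrarily and averaging. Both $V$ and
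$\mathbf h$ are smooth on $M$.

On $M_i$ the form $\alpha$ is basic and $\mathbf h$ is invariant, so $(\alpha,V,\mathbf h)$ is admissible there.
On $H\times[0,1]$ the form $\alpha$ is closed and vanishes on $V$, and $V$ is Killing on each leaf
$H\times\{s\}$. So the triple is admissible on all of $M$, and Lemma~\ref{lem:triple} applies.
\end{proof}

\section{A five-manifold with two circle actions}\label{sec:five}

We will use the following case of the classification of simply connected $5$-manifolds.

\begin{theo}[Smale \cite{Smale}]\label{thm:smale}
Two closed simply connected spin $5$-manifolds with isomorphic groups $H_2(\,\cdot\,;\Z)$ are diffeomorphic.
\end{theo}

It is a standard tool for recognizing manifolds with a circle action; see \cite{DuanLiang} for free actions and
\cite{Gozzi} for actions with a fixed set of codimension two. We will apply it to one action of each kind, and then
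perform the same operation on both manifolds.

\subsection{Self-sums along circles}
Let $Q$ be a closed $5$-manifold, and let
\[\varphi_i^{\pm}:\Sp^1\times\D^4\longrightarrow Q,\qquad i=1,2,\]
be four embeddings with disjoint images. Remove the interiors of the images, and identify $\varphi_i^+(z,x)$ with
$\varphi_i^-(z,x)$ for all $(z,x)\in\Sp^1\times\Sp^3$. Denote the resulting closed manifold by $Q(\varphi)$.

\begin{lem}\label{lem:selfsum}
Let $Q$ be simply connected. If $Q(\varphi)$ is spin, then so is $Q$. If $Q(\varphi)$ and $Q(\psi)$ are both spin,
then they are diffeomorphic.
\end{lem}
\begin{proof}
Let $Q^\circ$ be the complement of the interiors of the four images of $\varphi$. The core circles have
codimension $4$, so $Q^\circ$ is simply connected and $H^2(Q;\Z_2)\to H^2(Q^\circ;\Z_2)$ is injective.
The interior of $Q^\circ$ is an open subset of $Q(\varphi)$, which proves the first statement.

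Orient $Q$. Since $Q(\varphi)$ is orientable, exactly one of $\varphi_i^+,\varphi_i^-$ preserves the orientation.
After relabeling we may assume that it is $\varphi_i^+$, and likewise for $\psi$. Any two embeddings of four disjoint
circles in $Q$ are homotopic, hence ambient isotopic by general position. By uniqueness of tubular neighborhoods,
we may therefore assume that
\[\psi_i^\pm=\varphi_i^\pm\circ\widehat\lambda_i^\pm,\qquad
\widehat\lambda_i^\pm(z,x)=\big(z,\lambda_i^\pm(z)\,x\big),\]
for some loops $\lambda_i^\pm$ in $\SO(4)$. Composing $\psi_i^+$ and $\psi_i^-$ on the right with the same map of this
form does not change $Q(\psi)$. So we may also assume that $\lambda_i^+$ is the constant loop $1$.

Suppose that $\lambda_i^-$ is not null homotopic. Along the core circle, the derivative of $\widehat\lambda_i^-$ then
represents the non trivial element of $\pi_1(\SO(5))$. Thus $\widehat\lambda_i^-$ exchanges the two spin
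structures of $\Sp^1\times\D^4$, and hence those of $\Sp^1\times\Sp^3$. On the other hand, $Q^\circ$ has a unique
spin structure. Since $Q(\varphi)$ and $Q(\psi)$ are spin, both gluing maps respect the spin structures induced on
$\partial Q^\circ$. They differ by $\widehat\lambda_i^-$, which is a contradiction.
So both loops $\lambda_i^-$ are null homotopic, the gluing maps are isotopic, and $Q(\varphi)\cong Q(\psi)$.
\end{proof}

\subsection{The free action}\label{sub:free}
Let $L$ be any oriented plane bundle over $\Sp^2$, and let $E$ be the total space of $L\oplus\R$. It is a
$5$-manifold. Let $\widehat E\to E$ be the pull-back of the Hopf bundle $\Sp^3\to\Sp^2$. The manifold $\widehat E$ is
the total space of a vector bundle over $\Sp^3$, so it is diffeomorphic to $\Sp^3\times\R^3$.

The unit sphere bundle $S(E)$ is a hypersurface of $E$, and the summand $\R$ gives it a section
$\Sigma_0\cong\Sp^2$. The manifolds $\Sp^2\times\Sp^2$ and $\Sp^1\times\Sp^3$ are hypersurfaces of $\R^5$. Place small
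copies of them in disjoint balls of $E$, and attach them to $S(E)$ by thin tubes avoiding $\Sigma_0$. This gives a
closed two-sided hypersurface
\[Z=S(E)\mathbin{\#}(\Sp^2\times\Sp^2)\mathbin{\#}(\Sp^1\times\Sp^3)\mathbin{\#}(\Sp^1\times\Sp^3)\subset E,\]
which satisfies
\begin{equation}\label{eq:Z}
\chi(Z)=4+2-2-2=2,\qquad b_1(Z)=2.
\end{equation}
Let $N\subset\widehat E$ be the preimage of $Z$, and let $\tau$ denote the free circle action on $N$ with quotient $Z$.
The manifold $N$ is closed and connected, and $b_1(N)\ge b_1(Z)=2$. It is spin, being a two-sided hypersurface of
$\Sp^3\times\R^3$.

\subsection{The action with a fixed torus}
Let $P_0$ be the $4$-manifold obtained by attaching three $2$-handles to $\D^4$ along the Borromean rings, all with
framing $0$. It is simply connected and spin, with $H_2(P_0;\Z)=\Z^3$ and $\chi(P_0)=4$. Its boundary, the result
of $0$-surgery on the Borromean rings, is the torus $\T^3$; see \cite{GompfStipsicz}. The interior connected sum
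\[P=P_0\mathbin{\#}(\Sp^1\times\Sp^3)\mathbin{\#}(\Sp^1\times\Sp^3)\]
is spin, and
\begin{equation}\label{eq:P}
\partial P=\T^3,\qquad\chi(P)=0.
\end{equation}

\begin{prop}\label{prop:two}
The manifold $N$ is diffeomorphic to
\[N'=\partial(P\times\D^2)=(P\times\Sp^1)\cup(\T^3\times\D^2).\]
In particular, rotation of the factors $\Sp^1$ and $\D^2$ defines a circle action $\sigma$ on $N$ which fixes
$\T^3\times\{0\}$ and is free elsewhere.
\end{prop}
\begin{proof}
Cut $Z$ along a sphere $\{\mathrm{pt}\}\times\Sp^3$ in each of its last two summands, and cap off the four boundary
spheres by balls. The result is
\[Z_0=S(E)\mathbin{\#}(\Sp^2\times\Sp^2),\]
which is simply connected with $H_2(Z_0;\Z)=\Z^4$. Trivialize the circle bundle $N\to Z$ over the two cutting
spheres, and use these trivializations to extend it over the four balls. We obtain a principal circle bundle
$N_0\to Z_0$. By construction $N=N_0(\varphi)$, where the $\varphi_i^\pm$ are the trivializations over the balls.

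The Euler class $e$ of $N_0\to Z_0$ takes the value $\pm1$ on the sphere $\Sigma_0$. By the homotopy sequence of the
bundle, $N_0$ is simply connected. By the Gysin sequence,
\[H_2(N_0;\Z)\cong\ker\big(e:H_2(Z_0;\Z)\to\Z\big)\cong\Z^3.\]
Since $N$ is spin, so is $N_0$, by Lemma~\ref{lem:selfsum}.

In the same way, $P$ is obtained from $P_0$ by removing four interior balls and identifying their boundaries in
pairs. Hence $N'=N_0'(\psi)$, where $N_0'=\partial(P_0\times\D^2)$ and the images of the $\psi_i^\pm$ are the products
of these balls with $\Sp^1$. Both $N'$ and $N_0'$ are spin, since they bound spin manifolds. The $6$-manifold
$P_0\times\D^2$ is built from handles of index $0$ and $2$. Dually, it is built on its boundary from handles of index
$4$ and $6$. Therefore $N_0'$ is simply connected, and $H_2(N_0';\Z)\cong H_2(P_0;\Z)=\Z^3$.

By Theorem~\ref{thm:smale}, $N_0$ and $N_0'$ are diffeomorphic. By Lemma~\ref{lem:selfsum}, so are $N$ and $N'$.
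\end{proof}

No compatibility between the actions $\tau$ and $\sigma$ is claimed, and none will be needed.

\section{Removing the Euler characteristic: proof of Theorem~\ref{thm:bundles}}\label{sec:main}

Let $\pi:M\to B=M/\Sp^1$ be as in Theorem~\ref{thm:bundles}. If $\chi(B)=0$, Corollary~\ref{cor:chizero} applies.
This is always the case when $n$ is even, since $B$ then has odd dimension. We therefore assume that $n\ge7$ is
odd and that $\chi(B)\ne0$.

\subsection{Embedding the five-manifold}

\begin{lem}\label{lem:embedding}
For a suitable choice of $L$ in Subsection~\ref{sub:free}, there is an equivariant embedding
$N\times\D^{n-5}\to M$, where the circle acts by $\tau$ on $N$ and trivially on the disc.
\end{lem}
\begin{proof}
The orbits are null homotopic, so the boundary map $\pi_2(B)\to\pi_1(\Sp^1)$ is onto. Since $\dim B\ge6$, a class
mapping to the generator is represented by an embedded $2$-sphere. Over this sphere, $\pi$ is the Hopf bundle.
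The normal bundle of the sphere has rank $n-3\ge4$, so it splits as $(L\oplus\R)\oplus\R^{n-6}$ for some oriented
plane bundle $L$. Thus the sphere has a neighborhood $E\times\R^{n-6}$ in $B$, whose preimage in $M$ is equivariantly
diffeomorphic to $\widehat E\times\R^{n-6}$. Finally, $Z$ is two-sided in $E$, so $N$ has an invariant neighborhood
$N\times\R$ in $\widehat E$.
\end{proof}

\subsection{The outer piece}
Let $Y$ denote either a point or, if $n\ge9$, the closed oriented surface of genus $2$. Put
\[2j=n-5-\dim Y,\]
so that $j$ is an integer and $j\ge1$. A closed oriented surface embeds in $\R^3$ with trivial normal bundle.
Hence the interior of $\D^{n-5}$ contains any finite number of disjoint copies of $Y\times\D^{2j}$, of either kind.
By Lemma~\ref{lem:embedding}, each copy gives an invariant \emph{block}
\[W=N\times Y\times\D^{2j}\subset M,\qquad\pi(W)=Z\times Y\times\D^{2j}.\]
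By \eqref{eq:Z}, the Euler characteristic of $\pi(W)$ is $2$ if $Y$ is a point, and $-4$ if $Y$ is a surface.

Since $\chi(B)$ is even, we can write $\chi(B)=2a-4b$ with integers $a,b\ge0$. If $n=7$, our assumption
$\chi(B)\ge0$ allows us to take $b=0$. Choose $a$ blocks of the first kind and $b$ of the second, all disjoint, and let
$M_{\mathrm{out}}$ be the complement of their interiors. It is connected, because the blocks are tubular neighborhoods
of submanifolds of codimension $2j\ge2$. We keep the original circle action on $M_{\mathrm{out}}$.
The boundary of each $\pi(W)$ is a closed manifold of odd dimension, so
\begin{equation}\label{eq:out}
\chi(M_{\mathrm{out}}/\Sp^1)=\chi(B)-2a+4b=0.
\end{equation}

\subsection{The two pieces of a block}
Fix a block $W=N\times Y\times\D^{2j}$, and write its points as $(x,y,z)$ with $z\in\D^{2j}\subset\C^j$.
The actions $\tau$ and $\sigma$ on $N$ extend to $W$, trivially on the other factors. We introduce two more:
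\[\rho_u(x,y,z)=(x,y,uz),\qquad\delta_u(x,y,z)=(\sigma_u x,y,uz),\qquad u\in\Sp^1.\]
The action $\rho$ commutes with both $\tau$ and $\delta$.

By Proposition~\ref{prop:two}, the fixed set of $\delta$ is
\[F=\T^3\times Y\times\{0\},\]
and $\delta$ is free on $W\setminus F$. The neighborhood $\T^3\times\D^2$ of $\T^3$ in $N$ identifies a neighborhood
of $F$ with a neighborhood of $F\times\{0\}$ in $F\times\C^{j+1}$. There $\delta$ acts by scalar multiplication on
$\C^{j+1}$. Let
\[W_{\mathrm{in}}=F\times\D^{2j+2}_\varepsilon\]
be a small closed round tube around $F$, and let $W_{\mathrm{mid}}$ be the closure of $W\setminus W_{\mathrm{in}}$.
Both are connected, and both are invariant under $\delta$ and $\rho$.

On $W_{\mathrm{in}}$ we use the free action $\eta$ by translation along the first factor of $\T^3$. Its quotient is
$\T^2\times Y\times\D^{2j+2}_\varepsilon$, so
\begin{equation}\label{eq:in}
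\chi(W_{\mathrm{in}}/\eta)=0.
\end{equation}
On $W_{\mathrm{mid}}$ we use the free action $\delta$.

\begin{lem}\label{lem:mid}
$\chi(W_{\mathrm{mid}}/\delta)=0$.
\end{lem}
\begin{proof}
The action $\rho$ descends to the compact manifold $W_{\mathrm{mid}}/\delta$, whose Euler characteristic therefore
equals that of the fixed set of $\rho$. If $x\notin\T^3$ and $z\ne0$, the torus generated by $\delta$ and $\rho$
acts freely at $(x,y,z)$, so the image of this point is not fixed. If $z=0$, then $\rho$ fixes $(x,y,z)$.
If $x\in\T^3$, then $\rho$ and $\delta$ agree at $(x,y,z)$. The two conditions cannot hold together in
$W_{\mathrm{mid}}$. So the fixed set is the disjoint union of the images of $\{z=0\}$ and of $\{x\in\T^3\}$.

The first image is $(P\cup\text{collar})\times Y\cong P\times Y$. The second is
$F\times\CP^{j-1}\times[\varepsilon,1]$. Both have zero Euler characteristic, the first by \eqref{eq:P} and the
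second because $F$ has a torus factor.
\end{proof}

\subsection{The actions on the cutting hypersurfaces}

\begin{lem}\label{lem:walls}
The actions $\tau$ and $\delta$ are joined on $\partial W$. The actions $\delta$ and $\eta$ are joined on
$\partial W_{\mathrm{in}}$.
\end{lem}
\begin{proof}
Write $V_\tau,V_\sigma,V_\rho,V_\delta,V_\eta$ for the generators, so that $V_\delta=V_\rho+V_\sigma$.

On $\partial W=N\times Y\times\Sp^{2j-1}$, the field $V_\rho$ is non singular and tangent to the last factor.
The fields $V_\tau$ and $V_\sigma$ are tangent to the first factor, and $V_\tau$ is non singular. Hence
\[(1-s)V_\tau+sV_\rho\qquad\text{and}\qquad(1-s)V_\rho+sV_\delta=V_\rho+sV_\sigma\]
are non singular for all $s\in[0,1]$. By Lemma~\ref{lem:joined}, $\tau$ is joined to $\rho$ and $\rho$ is joined
to $\delta$, so $\tau$ is joined to $\delta$.

On $\partial W_{\mathrm{in}}=F\times\Sp^{2j+1}$, the actions $\eta$ and $\delta$ come from free actions on the first
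and on the second factor respectively. They commute, and their generators are everywhere independent, so
Lemma~\ref{lem:joined} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Cut $M$ along $\partial W$ and $\partial W_{\mathrm{in}}$, for every block $W$. These hypersurfaces are connected,
and each of them separates $M$. The pieces are $M_{\mathrm{out}}$ and the manifolds $W_{\mathrm{mid}}$ and
$W_{\mathrm{in}}$, with the free actions chosen above.

We check the hypotheses of Proposition~\ref{prop:gluing}. Condition \eqref{itm:chi} is given by \eqref{eq:out},
\eqref{eq:in} and Lemma~\ref{lem:mid}. Condition \eqref{itm:b1} holds because $\partial W$ has the factor $N$, with
$b_1(N)\ge2$, and $\partial W_{\mathrm{in}}$ has the factor $\T^3$. Condition \eqref{itm:joined} is
Lemma~\ref{lem:walls}. Therefore $M$ admits a Kundt structure.
\end{proof}

\section{Proof of Theorem~\ref{thm:spheres}, Theorem~\ref{thm:simplyconnected} and Corollary~\ref{thm:products}}

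We first record the obstruction. By a theorem of Atiyah \cite{Atiyah}, a closed oriented manifold of dimension
$4k+1$ with two everywhere independent vector fields has zero real Kervaire semicharacteristic.

\begin{lem}\label{lem:obstruction}
A closed simply connected manifold $M$ with a locally Kundt structure has two everywhere independent vector fields.
In particular $\chi(M)=0$, and $\kappa(M)=0$ if $\dim M\equiv1\pmod4$.
\end{lem}
\begin{proof}
Since $M$ is simply connected, the metric is time orientable, and the lightlike line field orthogonal to the leaves is
trivial. A timelike vector field and a non singular lightlike one are everywhere independent. The remaining
statements follow from the Poincar\'e--Hopf theorem and from Atiyah's theorem.
\end{proof}

\begin{lem}\label{lem:parity}
Let $M\to B$ be a principal circle bundle over a closed oriented manifold, and let $n=\dim M$. If
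$n\not\equiv1\pmod4$, then $\chi(B)$ is even. If $n\equiv1\pmod4$, then $\chi(B)\equiv\kappa(M)\pmod2$.
\end{lem}
\begin{proof}
If $n$ is even, then $\chi(B)=0$. If $n\equiv3\pmod 4$, the intersection form of $B$ is skew-symmetric, so $\chi(B)$ is even.

Let $n=4k+1$, let $e$ be the Euler class, and let $r_i$ be the rank of the multiplication map
$e:H^i(B;\R)\to H^{i+2}(B;\R)$. The Gysin sequence gives
\[b_i(M)=b_i(B)-r_{i-2}+b_{i-1}(B)-r_{i-1}.\]
Summing over even $i$, we obtain
\[\sum_i b_{2i}(M)=\sum_i b_i(B)-\sum_i r_i.\]
By Poincar\'e duality, $r_i=r_{4k-2-i}$. The only unpaired term is $r_{2k-1}$. It is the rank of the skew-symmetric form
$(x,y)\mapsto\int_B x\,y\,e$ on $H^{2k-1}(B;\R)$, so it is even. Hence $\kappa(M)\equiv\sum_ib_i(B)\equiv\chi(B)\pmod2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Suppose that $\Sp^n$ has a locally Kundt structure. Since $\chi(\Sp^{2k})=2$ and $\kappa(\Sp^{4k+1})=1$,
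Lemma~\ref{lem:obstruction} gives $n\equiv3\pmod4$. The case $n=3$ is excluded by Zeghib's theorem \cite{Zeghib3} that
a closed $3$-manifold with a locally Kundt structure is covered by $\R^3$.

Conversely, let $n=4k+3$ with $k\ge1$. The Hopf action on $\Sp^n$ is free and has null homotopic orbits. Its quotient
$\CP^{2k+1}$ has Euler characteristic $2k+2$, which is even and positive. By Theorem~\ref{thm:bundles}, $\Sp^n$ admits a
Kundt structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplyconnected}]
We saw in the Introduction that (a) implies (b). Lemma~\ref{lem:obstruction} shows that (b) implies (c), and Atiyah's
theorem shows that (c) implies (d). Assume (d). The quotient $M/\Sp^1$ is simply connected, hence orientable, and its
Euler characteristic is even by Lemma~\ref{lem:parity}. The orbits are null homotopic and $n\ge8$, so
Theorem~\ref{thm:bundles} gives (a).
\end{proof}

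\begin{proof}[Proof of Corollary~\ref{thm:products}]
Use the Hopf action on the first factor; its orbits are null homotopic. The product $\Sp^3\times X$ has dimension at
least $8$, and its quotient has Euler characteristic $2\chi(X)$. For $\Sp^a\times\Sp^b$, the quotient has Euler
characteristic $0$ if $b$ is odd, and $a+1$ if $b$ is even. Theorem~\ref{thm:bundles} applies in each case.
\end{proof}

\end{document}
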